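# Equivalence of the Classical Field Equations and the Schrödinger Equation in the Presence of Nodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Finley expressed the many-body Schrödinger equation through energy and Euler equations with two velocities and two pressures. When the fields are the unknowns, this equivalence is established only locally, away from the nodes of the density. The usual remedy is to postulate that circulation is quantized. Here that postulate is derived. Suppose that the density and momentum density are smooth in space and time, that the density vanishes only to finite order in space, and that the field equations hold wherever the density is positive. On a simply connected configuration space of any dimension, the fields then come from a smooth, single-valued solution of the Schrödinger equation, unique up to a constant phase. Nothing is assumed about the shape of the nodal set, so multiple vortices, nodal surfaces and vortex reconnections are included. For stationary states, the condition on the order of vanishing is also derived. For Coulomb systems, finite-energy flows of this kind are determined by their initial fields. Examples show that smoothness cannot be replaced by any finite number of derivatives, and that the other two hypotheses cannot be dropped.

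## 1. Introduction

A classical model of a quantum state can be used in two ways. Its fields can be computed from a known wavefunction, as a means of organizing information about the state. Alternatively, the fields can be the unknowns, to be found from classical equations alone. The second use requires that every solution of the classical equations be a quantum state.

The Madelung fluid [1] is the oldest such model. Finley [2,3] refined it by writing the quantum potential as a kinetic energy plus a pressure term. The main result of [2] is a total-energy equation, with a corresponding Euler equation, which together with the continuity equation is equivalent to the many-body Schrödinger equation. The fields there are defined from the modulus and phase of a wavefunction, so the result concerns the first use.

The second use meets two obstacles at the nodes, both emphasized by Wallstrom. The circulation around a node need not be a multiple of $2\pi\hbar/m$ unless Takabayasi's quantization condition is added [4,5]. Also, the fields need not determine the relative phase of regions separated by nodes, so their evolution need not be unique [6]. Reddiger and Poirier [7] review the problem.

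Several equivalence results are available. Reddiger [8] treats the case where the components of the node-free region are simply connected. Antonelli, Marcati and Zheng [9] construct wavefunctions from finite-energy fields on the line, and in the plane for isolated nodes whose vorticity is assumed quantized. Bianchini [10] gives a general construction from an integrality condition on closed curves. Most recently, Khesin and Modin [11] characterize the fields of smooth wavefunctions with noncritical zeros on oriented manifolds. The quantization condition is part of their characterization, and the instants when the nodal set changes topology are excluded.

The idea that regularity might replace quantization is due to Schmelzer [12]. He postulates $0<\Delta\rho<\infty$ at almost every node, obtains unit circulation for a symmetric stationary vortex, and argues for other cases by general position. His postulate excludes genuine quantum states such as $(x_1+ix_2)^2$.

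This paper proves the equivalence for smooth fields with no quantization condition and no general-position assumption. To my knowledge, this has not been done before. The proof borrows three tools: the study of nodes through leading Taylor polynomials, as in Han [13]; an inequality of Hörmander's type [14]; and Almgren's frequency function [15,16]. What is needed from each is proved below.

Section 2 gives the field equations and the main theorem. Section 3 magnifies the fields near a node and finds the source of the integers: a smooth nonnegative density vanishes to even order. Section 4 treats nodal surfaces using the stress field. Section 5 constructs the wavefunction by induction on the order of vanishing. Sections 6 and 7 treat stationary states and many-electron systems, and Section 8 examines the hypotheses. Two estimates are placed in appendices.

## 2. The Field Equations without a Wavefunction

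In this section the equations of [2] are written with the density $\rho$ and momentum density $\mathbf j$ as the only unknowns. The main result is stated, and its uniqueness part is proved.

Atomic units are used. A point is $z=(x,t)$ with $x\in\mathbb R^d$, where $d=3n$ for $n$ bodies. The operators $\nabla$, $\Delta$ and $\partial_a$ act on $x$, repeated indices are summed, and smooth means $C^\infty$. As in [2], spin variables are fixed parameters. For a smooth real potential $U(x,t)$, define, where $\rho>0$,

$$
\mathbf v=\frac{\mathbf j}{\rho},\quad \mathbf u=-\frac{\nabla\rho}{2\rho},\quad P_{\mathbf u}=-\tfrac14\Delta\rho,\quad P_{\mathbf v}=-\tfrac12\nabla\cdot\mathbf j,\quad E_S=\tfrac12v^2+\tfrac12u^2+\frac{P_{\mathbf u}}{\rho}+U. \tag{1}
$$

**Definition.** A *flow* on an open set $D\subset\mathbb R^{d+1}$ is a pair $\rho\ge0$, $\mathbf j$, smooth on all of $D$, that satisfies

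$$
\tfrac12\partial_t\rho=P_{\mathbf v},\qquad \partial_t\mathbf v=-\nabla E_S,\qquad \partial_av_b=\partial_bv_a \tag{2}
$$

on $D_+=\{\rho>0\}$. A *node* is a zero of $\rho$. The *order* of a point $z$ is the least $|\alpha|$ with $\partial_x^\alpha\rho(z)\ne0$. If there is none, $z$ is a *flat* node.

Finite orders are even, since $\rho\geq 0$. If there are no flat nodes, $D_+$ is dense in $D$.

The first equation of (2) gives $\partial_t(\rho\mathbf u)=-\nabla P_{\mathbf v}$. The second is therefore equivalent to the Euler equation of [2],

$$
\rho\,\partial_t\mathbf v+\partial_t(\rho\mathbf u)+\tfrac12\rho\nabla(v^2+u^2)+\nabla(P_{\mathbf v}+P_{\mathbf u})+[\nabla\cdot(\rho\mathbf u)]\mathbf u+\rho\nabla U=0 .
$$

**Definition.** A *wavefunction* for a flow is a smooth complex function $\psi$ with

$$
L\psi:=i\partial_t\psi+\tfrac12\Delta\psi=U\psi,\qquad |\psi|^2=\rho,\qquad \bar\psi\nabla\psi=\mathbf W:=\tfrac12\nabla\rho+i\mathbf j . \tag{3}
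$$

The last two equations of (2) say that $\mathbf v\cdot dx-E_S\,dt$ is closed. Near a point of $D_+$ it equals $dS$ for some $S$, and Madelung's calculation [1,2] shows that $\sqrt\rho\,e^{iS}$ is a wavefunction there. The same calculation shows that every smooth solution of $L\psi=U\psi$ defines a flow, with

$$
\frac{d\psi}{\psi}=\frac{d\rho}{2\rho}+i(\mathbf v\cdot dx-E_S\,dt)\quad\text{on }D_+ . \tag{4}
$$

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be a simply connected domain and $I$ an open interval. Every flow on $\Omega\times I$ without flat nodes has a wavefunction on $\Omega\times I$, unique up to a constant phase. In particular,*

$$
\oint\mathbf v\cdot dx\in2\pi\mathbb Z \tag{5}
$$

*at each time, for every closed curve that avoids the nodes.*

Thus these flows correspond one-to-one with the smooth Schrödinger solutions that have no zero of infinite order in $x$, taken modulo a constant phase.

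**Lemma 1.** *Let $\psi_1,\psi_2$ be smooth on a connected open set, and let $\psi_1$ have no zero of infinite order. If $\psi_2/\psi_1$ is locally constant where $\psi_1\neq0$, then $\psi_2=c\psi_1$ for a single constant $c$.*

*Proof.* Given $z$, choose $\alpha$ with $\partial^\alpha\psi_1(z)\ne0$. Near $z$, the quotient $\partial^\alpha\psi_2/\partial^\alpha\psi_1$ is smooth and equals $\psi_2/\psi_1$ on a dense open set. Its differential therefore vanishes, so $\psi_2=c\psi_1$ near $z$. Connectedness completes the proof. ∎

By (4) and Lemma 1, two local wavefunctions of a flow without flat nodes differ by a constant phase on any connected overlap. In a region where local wavefunctions exist, continuation around a loop thus multiplies them by a phase, the *holonomy*, which depends only on the homotopy class of the loop. It remains to construct a wavefunction near each node.

## 3. The Fields at Small Scales

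This section shows that the density controls the momentum density at every scale. The limiting flows at a node are then determined in the cases where they depend on at most two variables.

Let $K_r=\{|x|<r,\ |t|<r^2\}$. The *weight* $[\alpha]$ of a space-time derivative $\partial^\alpha$ counts each spatial derivative once and each time derivative twice. A *bounded family* is a set of flows on $K_1$ for which each derivative of $\rho,\mathbf j,U$, including the zeroth, is uniformly bounded. Put

$$
a_N(z,\delta)=\max_{|\alpha|\le N}\delta^{|\alpha|}|\partial_x^\alpha\rho(z)| .
$$

With $a=a_N(z,\delta)$, the *magnified flow* and its potential are

$$
(\tilde\rho,\tilde{\mathbf j},\tilde U)(y,s)=\big(a^{-1}\rho,\ \delta a^{-1}\mathbf j,\ \delta^2U\big)(x+\delta y,\ t+\delta^2s). \tag{6}
$$

**Lemma 2.** *Suppose a bounded family satisfies $a_N(z,1)\ge c>0$ on $K_{1/2}$. Then its magnifications, for $z\in K_{1/2}$ and $0<\delta\le\frac12$, form a bounded family.*

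*Proof.* We have $a\ge c\delta^N$. Let $b=\max_{|\alpha|\le N}\delta^{|\alpha|+1}|\partial_x^\alpha\mathbf j(z)|$. Fix $C_0$. For any $\kappa\ge1$ with $b\le C_0\kappa a$, consider

$$
(\hat\rho,\hat{\mathbf j},\hat U)(y,s)=\big(a^{-1}\rho,\ \delta(\kappa a)^{-1}\mathbf j,\ \delta^2U\big)(x+\delta y,\ t+\delta^2s/\kappa).
$$

Where $\hat\rho>0$, these fields satisfy

$$
\partial_s\hat\rho+\nabla\cdot\hat{\mathbf j}=0,\qquad \partial_s\hat{\mathbf v}+\nabla\Big[\tfrac12\hat v^2+\kappa^{-2}\Big(\hat U-\frac{\Delta\sqrt{\hat\rho}}{2\sqrt{\hat\rho}}\Big)\Big]=0. \tag{7}
$$

We first show that all their derivatives are uniformly bounded on $K_1$. Derivatives of $\hat\rho,\hat{\mathbf j}$ of weight $k\ge N$ are $O(\delta^{k-N})$. Spatial derivatives of order at most $N$ are bounded at the origin by construction. By Taylor's formula, all spatial derivatives are bounded at $s=0$.

One spatial derivative of $\hat\rho$ of order at most $N$ has modulus one at the origin. By the Arzelà–Ascoli theorem, there is then a uniform $c_1>0$ such that $\hat\rho(y_1,0)\ge c_1$ at some $|y_1|\le\frac12$. At that point, repeated use of (7) expresses every mixed derivative as a polynomial in spatial derivatives, $1/\hat\rho$, $\kappa^{-2}$ and derivatives of $\hat U$. All derivatives are therefore bounded there. Taylor's formula about $(y_1,0)$ gives the bounds on $K_1$.

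It now suffices to show that $b/a$ is bounded, since we can then take $\kappa=1$. Suppose that $b/a\to\infty$ along a sequence of flows, points and scales. Replace each scale $\delta$ by one that maximizes $b/a$ on $[\delta,\frac12]$, and let $\kappa$ be the maximum. Then $\kappa\to\infty$ and $\delta\to0$.

A subsequence of $(\hat\rho,\hat{\mathbf j})$ converges with all derivatives to polynomials $(\rho_*,\mathbf j_*)$, with $\rho_*(\cdot,0)\not\equiv0$. By (7), the limit moves freely, with neither force nor pressure. Write $\mathbf v_*(y)$ for its velocity at $s=0$. Conservation of mass along the straight trajectories gives

$$
\rho_*(y+s\mathbf v_*(y),s)\,\det\big(1+s\nabla\mathbf v_*(y)\big)=\rho_*(y,0)
$$

for small $s$, wherever the right side is positive. Both factors are polynomials in $s$, so both are constant. Hence the symmetric matrix $\nabla\mathbf v_*$ has only zero eigenvalues and vanishes. The rational function $\mathbf v_*$ is therefore a constant $\mathbf e$, and $\mathbf j_*(\cdot,0)=\mathbf e\rho_*(\cdot,0)$.

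The normalization $b=\kappa a$ gives $|\mathbf e|=1$. It follows that the ratio $b/a$ at scale $2\delta$ is $(2+o(1))\kappa$. This contradicts the choice of $\delta$. ∎

At a node of order $N$, $a_N(z,\delta)$ is a constant times $\delta^N$. Lemma 2, applied to a single flow on a small cylinder, gives:

> **(V)** At a node of order $N$, the derivatives of $\rho$ of weight below $N$ vanish, and so do the derivatives of $\mathbf j$ of weight below $N-1$.

Place the node at the origin. By (V) and Taylor's formula,

$$
(\delta^{-N}\rho,\ \delta^{1-N}\mathbf j)(\delta x,\delta^2t)\longrightarrow(\rho_0,\mathbf j_0)\qquad(\delta\to0), \tag{8}
$$

locally uniformly with all derivatives. This *leading flow* has potential zero and consists of homogeneous polynomials of weights $N$ and $N-1$. Its order is at most $N$ everywhere, because one spatial derivative of $\rho_0$ of order $N$ is a nonzero constant.

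Let $Y$ be the space of spatial directions along which both $\rho_0$ and $\mathbf j_0$ are constant. Put $p=d-\dim Y\geq1$, and choose orthonormal coordinates $x_1,\dots,x_p$ on $Y^\perp$. Put $\epsilon=1$ if the leading flow depends on $t$, and $\epsilon=0$ otherwise.

**Lemma 3.** *If $p+\epsilon=1$, then $N=2$ and $\rho_0=cx_1^2$. If $p+\epsilon=2$, the leading flow has a polynomial wavefunction.*

*Proof.* Let $\mathbf v_0=\mathbf j_0/\rho_0$ and $\mathbf e\in Y$. Irrotationality gives $\nabla(\mathbf e\cdot\mathbf v_0)=(\mathbf e\cdot\nabla)\mathbf v_0=0$. So $\mathbf e\cdot\mathbf v_0$ is a rational function of $t$ alone, of weight $-1$. Since $t$ has weight two, it vanishes.

Let $\psi$ be a wavefunction near a point where $\rho_0>0$. By (4), it is constant along $Y$. If $\epsilon=0$, then $E_S$ is constant by (2) and has weight $-2$. So $E_S=0$, and $\psi$ is independent of $t$.

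The form (4) is closed and invariant under the dilations in (8). By Cartan's formula, its value on their generator is locally constant:

$$
x\cdot\nabla\psi+2t\,\partial_t\psi=\mu\psi,\qquad \operatorname{Re}\mu=N/2 . \tag{9}
$$

*Case $(p,\epsilon)=(1,0)$.* Here $\psi=cx_1^\mu$ for $x_1>0$, and $\psi''=0$. Hence $\mu=1$.

*Case $(2,0)$.* Here $\psi$ is harmonic. In polar coordinates, $\psi=r^\mu g(\theta)$ with $g=Ae^{i\mu\theta}+Be^{-i\mu\theta}$. The identity $|g(\theta)|^2=\rho_0(\cos\theta,\sin\theta)$ extends by analyticity to all real $\theta$. So $g$ is bounded, which forces $\mu$ to be real. Since $N$ is even, $\mu=N/2$ is an integer, and $\psi=A(x_1+ix_2)^\mu+B(x_1-ix_2)^\mu$.

*Case $(1,1)$.* Take the base point at $t=1$, and put $g(x_1)=\psi(x_1,1)$. Equations (3) and (9) give $ig''+x_1g'=\mu g$, so $g$ extends to an entire function. Its logarithmic derivative is $(\frac12\partial_1\rho_0+ij_{0,1})/\rho_0$ at $t=1$. This is rational and vanishes at infinity, since the denominator has degree exactly $N$. It is therefore a finite sum $\sum n_k/(x_1-\zeta_k)$ with positive integers $n_k$, and $g$ is a polynomial. Its coefficients satisfy

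$$
(k-\mu)c_k+i(k+2)(k+1)c_{k+2}=0 .
$$

Hence $g$ has degree $\mu$ and contains only the powers $\mu,\mu-2,\dots$. So $\psi=t^{\mu/2}g(x_1/\sqrt t)$ is a polynomial.

In the last two cases, equations (3) are polynomial identities on an open set, so they hold everywhere. ∎

## 4. Nodal Surfaces and the Stress Field

This section treats the case $p+\epsilon=1$. The nodes may then form a surface, or a surface that is breaking up into vortices. The wavefunction is obtained from the balance of momentum.

**Lemma 4.** *A wavefunction exists near any node at which the spatial Hessian $\mathsf H$ of $\rho$ has rank one.*

*Proof.* Work in a small neighborhood of the node. For a smooth function $f$ on $D_+$, write $f\equiv0$ if it extends smoothly to the neighborhood. For local wavefunctions on $D_+$,

$$
\partial_a\bar\psi\,\partial_b\psi=\frac{\bar W_aW_b}{\rho}=T_{ab}+\tfrac i2(\partial_aj_b-\partial_bj_a),\qquad T_{ab}=\rho(u_au_b+v_av_b). \tag{10}
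$$

The conservative form of (2) is $\partial_t\mathbf j+\nabla\cdot T+\nabla P_{\mathbf u}+\rho\nabla U=0$. Hence $\nabla\cdot T\equiv0$. Also $\rho T\equiv0$, and taking the divergence gives

$$
T\nabla\rho\equiv0. \tag{11}
$$

Irrotationality gives $T_{ab}\partial_c\rho-T_{cb}\partial_a\rho=j_b(\partial_cj_a-\partial_aj_c)\equiv0$. Applying $\partial_b$ yields

$$
T\mathsf H-\mathsf HT\equiv0. \tag{12}
$$

The largest eigenvalue $\ell>0$ of $\mathsf H$ is simple, so it has a smooth unit eigenvector $\nu$. Put

$$
h=\nu\cdot\nabla\rho,\qquad w=\nu\cdot\mathbf W,\qquad q=\nu\cdot T\nu=|w|^2/\rho .
$$

By (12), $(\ell-\mathsf H)T\nu\equiv0$. Since $\ell-\mathsf H$ is invertible on $\nu^\perp$, we have $T\nu-q\nu\equiv0$. Then (11) gives $hq\equiv0$.

At every nearby node, $h=0$ and $\nabla h=\ell\nu$. Also $\mathbf j=0$ there by (V), so $w=0$. We use the following division rule twice: *if $hf$ has a smooth extension that vanishes at the nodes, then $f\equiv0$.* Indeed, the extension then vanishes on the whole regular hypersurface $\{h=0\}$, so it is smoothly divisible by $h$.

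Along the spatial line $z+s\nu(z)$ through a node, $\rho\sim\ell s^2/2$, $w=O(s)$ and $\operatorname{Re}w\sim\ell s/2$. Thus $q$ is bounded on this line, with lower limit at least $\ell/2$ as $s\to0$. By the division rule, $q$ extends smoothly, and the extension is positive near the node. It follows that $T\nu\equiv0$.

On $D_+$, put $\phi=\nu\cdot\nabla\psi=w/\bar\psi$, so that $|\phi|^2=q$. The field

$$
\mathbf A=\frac{\nabla\phi}{\phi}=\frac{\nabla w}{w}-\frac{\bar{\mathbf W}}{\rho}
$$

does not depend on the choice of $\psi$. By (10), $w\mathbf A\equiv0$. Also $\operatorname{Re}\mathbf A=\nabla q/2q\equiv0$. Hence $\mathbf B=\operatorname{Im}\mathbf A$ satisfies $w\mathbf B\equiv0$. Taking real parts shows that $h\mathbf B$ has a smooth extension $\mathbf F$.

We show that $\mathbf F$ vanishes at a node $z$. Since $\mathbf B$ is locally a gradient,

$$
h(\partial_aF_b-\partial_bF_a)=F_b\partial_ah-F_a\partial_bh .
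$$

Thus $\mathbf F(z)=\gamma\nu$ for some number $\gamma$. Next, $\rho\mathbf F=h\mathbf G$, where $\mathbf G=\mathbf j+\operatorname{Im}(\bar w\nabla w)/q$ is smooth. At $z$, we have $\mathbf G=0$ and $\nabla\cdot\mathbf G=\nabla\cdot\mathbf j=-\partial_t\rho=0$, because $\rho$ has a minimum there. The quadratic spatial terms of $\rho\mathbf F=h\mathbf G$ at $z$ are

$$
\tfrac12\gamma\,(y\cdot\mathsf Hy)\,\nu=\ell\,(\nu\cdot y)\,(y\cdot\nabla)\mathbf G .
$$

If $\gamma\ne0$, then $y\cdot\mathsf Hy$ vanishes on $\nu^\perp$ and so equals $\ell(\nu\cdot y)^2$. This gives $\nabla\cdot\mathbf G=\gamma/2$, a contradiction. So $\mathbf F(z)=0$, and the division rule gives $\mathbf A\equiv0$.

Since $\psi=\phi\bar w/q$, it follows that $\partial_x^\alpha\psi/\phi\equiv0$ for every $\alpha$. The Schrödinger equation on $D_+$ then gives $\partial_t\phi/\phi\equiv0$. So $d\phi/\phi$ extends to a smooth form, which is closed by density. Integrating it on a ball gives a smooth nonvanishing function $\phi_1$ with this logarithmic differential, normalized by $|\phi_1|^2=q$. The smooth function $\phi_1\bar w/q$ satisfies (3) on $D_+$, and hence on the ball. ∎

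## 5. Construction of the Wavefunction

This section proves Theorem 1. Nodes of the highest order are confined to a submanifold, the holonomy around it is shown to be trivial, and the wavefunction is extended across it. The extension uses a linear result proved in Appendix A.

**Lemma 5.** *Let $h$ and $U$ be real and smooth on an open set $D$, with all derivatives bounded and $|\nabla h|\ge c>0$. Let $\psi$ be a bounded distributional solution of $L\psi=U\psi$ that is smooth where $h\neq0$, with*

$$
|\partial^\alpha\psi|\le C_\alpha|h|^{-[\alpha]}\quad\text{for all }\alpha . \tag{13}
$$

*Then $\psi$ is smooth on $D$. On each compact subset, its derivatives have bounds that depend only on that subset, on $D$ and on the given constants.*

We prove the following statement by induction on $N$.

> **($S_N$)** If a bounded family satisfies $a_N(0,1)\ge c>0$, its members have wavefunctions on a common cylinder $K_r$, with each derivative uniformly bounded.

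Statement $(S_0)$ follows from (4). Assume $(S_{N-1})$. Translations and fixed dilations are used below without comment.

**Estimates near a hypersurface.** Consider a bounded family in which $h=\partial_x^\beta\rho$, with $|\beta|=N-1$, satisfies $|\nabla h|\ge c$ on $K_1$. For $z\in K_{1/2}$ with $h(z)\neq0$, take $\delta=\min(|h(z)|,\frac12)$. Then

$$
\delta^N\le\delta^{N-1}|h(z)|\le a_{N-1}(z,\delta),
$$

so $a_N(z,\delta)\le Ca_{N-1}(z,\delta)$. By Lemma 2, the magnifications (6) satisfy the hypothesis of $(S_{N-1})$. Undoing the magnification shows that every wavefunction near $z$ obeys (13) at $z$, with uniform constants. Lemma 5 now gives:

> **(R)** For such a family, a continuous distributional solution on $K_1$ that is a wavefunction where $h\ne0$ is a wavefunction on $K_{1/4}$, with each derivative uniformly bounded.

**Location of the nodes of order $N$.** Let a single flow have a node of order $N$ at the origin. We construct a wavefunction near it. If $p+\epsilon=1$, Lemmas 3 and 4 do this, so assume $p+\epsilon\ge2$.

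In a small neighborhood $\mathcal N$, all orders are at most $N$. Let $\Sigma\subset\mathcal N$ be the relatively closed set of nodes of order $N$. Local wavefunctions exist off $\Sigma$ by $(S_{N-1})$.

All the derivatives listed in (V) vanish on $\Sigma$. Consider those of highest weight, namely $N-1$ for $\rho$ and $N-2$ for the components of $\mathbf j$. A vector is orthogonal to all their spatial gradients at the origin exactly when it lies in $Y$. We can therefore choose $p$ of them, $f_1,\dots,f_p$, with independent spatial gradients.

If $\epsilon=1$, there is also a derivative $f_{p+1}$, of $\rho$ with weight $N-2$ or of $\mathbf j$ with weight $N-3$, such that $\partial_tf_{p+1}(0)\ne0$. Its spatial gradient at the origin vanishes by (V). In either case,

$$
\Sigma\subset M=\{f_1=\dots=f_{p+\epsilon}=0\},
$$

and $M$ is a smooth submanifold of codimension $p+\epsilon$. Take $\mathcal N$ to be a box in coordinates that begin with these functions.

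**Holonomy.** If $p+\epsilon\ge3$, then $\mathcal N\setminus M$ is simply connected. If $p+\epsilon=2$, let $\Gamma$ be the unit circle in the $(x_1,x_2)$ plane or the $(x_1,t)$ plane, as appropriate. Let $\Gamma_\delta$ be its image under $(x,t)\mapsto(\delta x,\delta^2t)$.

The leading parts of $f_1,f_2$ are the corresponding derivatives of the leading flow. They are either two independent linear forms in $x_1,x_2$, or a pair $c_1x_1,\ c_2t+c_3x_1^2$ with $c_1c_2\ne0$. On $\Gamma$, this pair has no common zero and winds once around the origin. Therefore $\Gamma_\delta$ generates $\pi_1(\mathcal N\setminus M)$ for small $\delta$, and its holonomy is independent of $\delta$. Also, by (V) applied to the leading flow, $\rho_0$ has order less than $N$ at each point of $\Gamma$.

We can thus apply $(S_{N-1})$ to the flows in (8) on finitely many small cylinders that cover $\Gamma$. Along a subsequence $\delta\to0$, their wavefunctions converge with all derivatives. By Lemmas 1 and 3, the limit on the $k$th cylinder is $c_k\Phi$, where $\Phi$ is one polynomial wavefunction and $|c_k|=1$. Since $\Phi$ vanishes on no open set, the transition phases between consecutive cylinders converge to $c_k/c_{k+1}$. Their product around $\Gamma$ converges to one. The holonomy, being independent of $\delta$, equals one.

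In both cases there is a wavefunction $\psi$ on $\mathcal N\setminus M$. It extends to $\mathcal N\setminus\Sigma$, since $M$ does not locally disconnect $\mathcal N$.

**Extension across $\Sigma$.** Set $\psi=0$ on $\Sigma$, which makes $\psi$ continuous. Let $\chi_\eta$ be a cutoff equal to one near $\Sigma$ and supported within distance $\eta$ of it, with $k$th derivatives $O(\eta^{-k})$. Within a compact set, its support has volume $O(\eta^2)$, because $M$ has codimension at least two. On that support $|\psi|=\sqrt\rho=O(\eta)$, because $\rho$ and $d\rho$ vanish on $\Sigma$. For any test function $\varphi$,

$$
\int\psi\,\overline{(L-U)\varphi}=\int\psi\,\overline{(L-U)(\chi_\eta\varphi)}=O(\eta\cdot\eta^{-2}\cdot\eta^2)\to0 .
$$

So $\psi$ is a distributional solution. Choose $h=\partial_x^\beta\rho$ with $|\beta|=N-1$ and $\nabla h(0)\ne0$. Since $\Sigma\subset\{h=0\}$, statement (R) shows that $\psi$ is a wavefunction near the origin.

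**Uniform bounds.** Now take a family as in $(S_N)$. Members with $a_{N-1}(0,1)\ge c$ are covered by $(S_{N-1})$. The rest fall into finitely many subfamilies, each with a fixed $\beta$ such that $|\beta|=N-1$ and $|\nabla\partial_x^\beta\rho|\ge c/2$ on a common cylinder. All orders there are at most $N$, so local wavefunctions exist at every point. They join into one wavefunction on the cylinder, and (R) supplies uniform bounds. This proves $(S_N)$.

A wavefunction therefore exists near every point of finite order. With Section 2, this proves Theorem 1. ∎

## 6. Stationary States

For steady flow, the energy equation is the Bernoullian equation of [2]. In this section it is shown to be equivalent to the time-independent Schrödinger equation, with no assumption on the order of the nodes.

**Theorem 2.** *Let $\Omega$ be a simply connected domain. Let $U$, $\rho\ge0$ and $\mathbf j$ be smooth on $\Omega$, with $\rho\not\equiv0$. Suppose that, for a constant $E$,*

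$$
\tfrac12v^2+\tfrac12u^2+P_{\mathbf u}/\rho+U=E,\qquad\nabla\cdot\mathbf j=0,\qquad\partial_av_b=\partial_bv_a \tag{14}
$$

*wherever $\rho>0$. Then $\rho=|\phi|^2$ and $\mathbf j=\operatorname{Im}(\bar\phi\nabla\phi)$ for a smooth solution of $-\frac12\Delta\phi+U\phi=E\phi$, unique up to a constant phase. If $\mathbf j=0$, then $\phi$ can be chosen real.*

*Proof.* The fields form a time-independent flow. Appendix B shows that it has no flat nodes. Theorem 1 gives a wavefunction, which by (4) has the form $e^{-iEt}\phi(x)$. If $\mathbf j=0$, Lemma 1 gives $\bar\phi=c\phi$, so a constant phase makes $\phi$ real. ∎

## 7. Many-Electron Systems

This section applies Theorem 1 to electrons in the Coulomb field of fixed nuclei, and obtains uniqueness for the initial-value problem.

Let $\Omega$ be $\mathbb R^{3n}$ with the electron–electron and electron–nucleus collisions removed. The removed set is a finite union of affine subspaces of codimension three. Hence $\Omega$ is simply connected, and $U$ is smooth on it. Theorems 1 and 2 apply, with no smoothness required at the cusps. Every nonzero finite superposition of bound states is analytic on $\Omega$, so it gives a flow without flat nodes.

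**Corollary.** *Let a flow on $\Omega\times I$ have no flat nodes, and let $\int\rho(1+u^2+v^2)\,dx$ be locally bounded in time. Then its wavefunction satisfies $\psi(t)=e^{-i(t-t_0)\hat H}\psi(t_0)$, where $\hat H$ is the Coulomb Hamiltonian. Two such flows that agree at one time agree at all times.*

*Proof.* We have $|\nabla\psi|^2=\rho(u^2+v^2)$ off the nodes, and $\nabla\psi=0$ almost everywhere on them. Removing subspaces of codimension three does not change $H^1$, and $C_c^\infty(\Omega)$ is dense in $H^1(\mathbb R^{3n})$. Thus $\psi\in L^\infty_{\rm loc}(I;H^1)$. By Hardy's inequality, $\hat H$ has form domain $H^1$, and $i\partial_t\psi=\hat H\psi$ holds in $H^{-1}$. So $e^{it\hat H}\psi(t)$ is constant. Finally, Lemma 1 in the spatial variables shows that the fields at $t_0$ determine $\psi(t_0)$ up to a constant phase. ∎

If the flow is invariant under all permutations of a set of identical particles, Lemma 1 shows that each permutation multiplies $\psi$ by a constant. These constants form a character of the symmetric group. So $\psi$ is either symmetric or antisymmetric in those particles.

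## 8. Discussion of the Hypotheses

This section shows what fails when the hypotheses of Theorem 1 are weakened.

### 8.1 Smoothness and simple connectivity

For $d=2$ and $U=r^2/2$, consider the non-quantized solutions discussed in [5,7]:

$$
\rho=r^{2\alpha}e^{-r^2},\qquad \mathbf j=\alpha r^{2\alpha-2}e^{-r^2}(-x_2,x_1),\qquad E=\alpha+1 .
$$

They satisfy (14) for $r>0$, with circulation $2\pi\alpha$. Both fields are $C^k$ when $2\alpha>k+1$, so no finite degree of differentiability implies (5). On the punctured plane they are smooth for every $\alpha$, so simple connectivity is also needed.

Smoothness at one instant is not enough either. The fields $\rho=r^2e^{-r^2}$ and $\mathbf j=\alpha e^{-r^2}(-x_2,x_1)$ are analytic and irrotational, with circulation $2\pi\alpha$. For noninteger $\alpha$, Theorem 1 shows that no flow passes through them.

### 8.2 Flat nodes

The following example is a smooth version of the mechanism in [6]. Take $d=1$ and $U=0$. Let $\psi_1,\psi_2$ be the free evolutions of nonzero smooth functions with disjoint compact supports. Use the fields of $\psi_1+\psi_2$ for $t\le0$, and those of $\psi_1-\psi_2$ for $t\ge0$. The cross terms vanish to infinite order at $t=0$, so the result is a flow.

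For $t\ne0$, both functions are analytic in $x$. By Lemma 1, a wavefunction would equal $c_-(\psi_1+\psi_2)$ for $t<0$ and $c_+(\psi_1-\psi_2)$ for $t>0$. Continuity at $t=0$ requires $c_-=c_+=-c_+$, which is impossible.

## 9. Summary

The unknowns are a density $\rho\ge0$ and a momentum density $\rho\mathbf v$, both smooth in space and time. Where $\rho>0$, the velocity $\mathbf v$ is irrotational and

$$
\tfrac12\partial_t\rho=P_{\mathbf v},\qquad \partial_t\mathbf v=-\nabla\big(\tfrac12v^2+\tfrac12u^2+P_{\mathbf u}/\rho+U\big).
$$

On a simply connected domain, and in the absence of flat nodes, these equations are equivalent to the time-dependent Schrödinger equation. They imply the quantization of circulation and fix the relative phases across nodal surfaces. For stationary states with a single Bernoulli constant, flat nodes cannot occur. For Coulomb systems, finite-energy flows without flat nodes follow the unitary evolution.

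## 10. Discussion

The quantization condition refers to all closed curves and contains the integers explicitly. The conditions on the fields that replace it here are local and contain no quantum numbers. For real-analytic fields they reduce to the requirement that the density is not identically zero at any time. Within this class, both of Wallstrom's objections are removed. Since $U$ is an arbitrary smooth function, it may contain a smooth function of $\rho$, so Theorem 1 also covers the Gross–Pitaevskii equation.

The result does not explain why an underlying stochastic or fluid theory should produce smooth fields. Section 8.1 shows that fields of finite regularity, such as those in [9,10], need some further condition. Curved configuration spaces, magnetic fields and spin-dependent Hamiltonians have not been treated.

## Appendix A. Smoothness across a Hypersurface

Here Lemma 5 is proved. The idea is that a Schrödinger wave of frequency $\lambda$ cannot stay inside a layer much thinner than $\lambda^{-1/2}$. Norms without subscripts are in $L^2(\mathbb R^{d+1})$.

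First, if $\varphi\in C_c^\infty$ is supported between two parallel, time-independent spatial hyperplanes a distance $\sigma$ apart, then

$$
\|\varphi\|\le2\sigma^2\|L\varphi\|. \tag{A.1}
$$

To see this, take $x_1$ normal to the hyperplanes and Fourier transform in the other variables. Then $2L$ becomes $(\partial_1-\gamma)(\partial_1+\gamma)$, with $\gamma$ real or imaginary. Each factor is bounded below by $1/\sigma$ by Poincaré's inequality. For real $\gamma$, use $\|(\partial_1\pm\gamma)g\|^2=\|\partial_1g\|^2+\gamma^2\|g\|^2$. For imaginary $\gamma$, conjugate by $e^{\gamma x_1}$.

Let $\mathcal H^s$ be the Sobolev space with Fourier weight $(1+|\xi|^4+\tau^2)^{s/4}$. Multiplication by $C_c^\infty$ functions preserves it, and $\nabla$ maps it to $\mathcal H^{s-1}$. Initially $\psi\in\mathcal H^0_{\rm loc}$. We show that $\psi\in\mathcal H^s_{\rm loc}$ implies $\psi\in\mathcal H^{s+1/8}_{\rm loc}$.

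Let $f=\chi\psi$ with $\chi\in C_c^\infty(D)$. Then

$$
Lf=Uf+\nabla\chi\cdot\nabla\psi+(L\chi)\psi\in\mathcal H^{s-1}.
$$

Choose a kernel $k$ whose Fourier transform lies in $C_c^\infty(\mathbb R^{d+1}\setminus\{0\})$ and equals one where $\frac12\le(|\xi|^4+\tau^2)^{1/4}\le2$. For large dyadic $\lambda$, put $k_\lambda=\lambda^{d+2}k(\lambda x,\lambda^2t)$ and $f_\lambda=k_\lambda*f$. Then

$$
\|f_\lambda\|\le C\lambda^{-s},\qquad\|\nabla f_\lambda\|+\|Lf_\lambda\|\le C\lambda^{1-s}. \tag{A.2}
$$

Set $\sigma=\lambda^{-7/8}$, and take $\chi_1\in C_c^\infty(D)$ equal to one near the support of $\chi$. Let $z\in\operatorname{supp}\chi_1$ satisfy $|h(z)|\ge\sigma$. By (13), the bounded function $(y,s')\mapsto f(x+\sigma y,t+\sigma^2s')$ has uniformly bounded derivatives on a fixed small cylinder. Its convolution with $k_{\lambda\sigma}$ at the origin is $f_\lambda(z)$.

The kernel is a Schwartz function with all moments zero, and $\lambda\sigma=\lambda^{1/8}$. Taylor's formula therefore gives $f_\lambda(z)=O(\lambda^{-m})$ for every $m$. The same holds for each derivative of $f_\lambda$. At a fixed positive distance from the support of $\chi$, these estimates hold in $L^2$ by the decay of $k$.

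Let $\zeta\in C_c^\infty(-2,2)$ equal one on $[-1,1]$, and put $F=\chi_1\zeta(h/\sigma)f_\lambda$. By the preceding estimates, $f_\lambda-F$ and its derivatives are $O(\lambda^{-m})$ in $L^2$ for every $m$. So $F$ also satisfies (A.2).

Take a partition $\sum\theta_l^2=1$ with bounded overlap, subordinate to translates of $K_{C\lambda^{-1/2}}$, with $|\partial^\alpha\theta_l|\le C_\alpha\lambda^{[\alpha]/2}$. On each cylinder that meets the support of $F$, the function $h$ differs by $O(\lambda^{-1})$ from an affine function of $x$ whose gradient has length at least $c$. Thus $\theta_lF$ is supported in a slab of width $C\sigma$. Applying (A.1) and summing the squares gives

$$
\|F\|\le C\sigma^2\big(\|LF\|+\lambda^{1/2}\|\nabla F\|+\lambda\|F\|\big)\le C\lambda^{-7/4}\lambda^{3/2-s}=C\lambda^{-s-1/4}.
$$

The same bound holds for $f_\lambda$, so $f\in\mathcal H^{s+1/8}$. Iteration and Sobolev embedding prove smoothness. Each constant depends only on the cutoffs and the bounds in the hypothesis. ∎

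## Appendix B. Stationary Flows Have No Flat Nodes

This appendix completes the proof of Theorem 2. The frequency argument of [15], in the weighted form of [16], is carried out with the fields alone.

Put $V=2(U-E)$. Let $Z$ be the closed set of flat nodes. Off $Z$, Section 5 gives local wavefunctions with $\Delta\phi=V\phi$. The stress $T_{ab}=\operatorname{Re}(\partial_a\bar\phi\,\partial_b\phi)$ is smooth there, and its trace $e=|\nabla\phi|^2$ satisfies

$$
e=\tfrac12\Delta\rho-V\rho,\qquad \Delta e=2\sum_{a,b}|\partial_a\partial_b\phi|^2+2Ve+\nabla V\cdot\nabla\rho .
$$

The first identity extends $e$ smoothly to $\Omega$, with $e=0$ on $Z$. The second shows that the second derivatives of $\phi$ stay locally bounded up to $Z$. Hence $T$, extended by zero on $Z$, is locally Lipschitz, and

$$
2\nabla\cdot T-\nabla e=V\nabla\rho \tag{B.1}
$$

holds almost everywhere in $\Omega$.

Suppose $Z$ is nonempty. Since $Z\neq\Omega$, it has a boundary point in $\Omega$, which we take as the origin. With integrals over $|x|<r$, put

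$$
\mathcal M(r)=\int\rho>0,\qquad \mathcal I(r)=\int x\cdot\nabla\rho=\int(e+V\rho)(r^2-|x|^2).
$$

The divergence theorem gives $r\mathcal M'=d\mathcal M+\mathcal I$. Testing (B.1) against $(r^2-|x|^2)x$, and integrating both sides by parts, gives

$$
2\int e|x|^2=(d-2)\int e\,(r^2-|x|^2)+4\int x\cdot Tx+O(r^2\mathcal M).
$$

Since $r\mathcal I'=2r^2\int(e+V\rho)$, it follows that

$$
r\mathcal I'=d\mathcal I+4\int x\cdot Tx+O(r^2\mathcal M).
$$

Now $(x\cdot\nabla\rho)^2\le4\rho\,(x\cdot Tx)$, so the Cauchy–Schwarz inequality gives $\mathcal I^2\le4\mathcal M\int x\cdot Tx$. Therefore $(\mathcal I/\mathcal M)'\ge-Cr$, and $\mathcal I/\mathcal M$ is bounded above as $r\to0$. Hence $r\mathcal M'/\mathcal M\le C'$, which gives $\mathcal M(r)\ge cr^{C'}$. This contradicts the flatness of $\rho$ at the origin. ∎
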